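\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pdeg}{pardeg}
\DeclareMathOperator{\pmu}{par\mu}
\DeclareMathOperator{\PH}{ParHom}
\DeclareMathOperator{\SPH}{SParHom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\U}{U}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fr}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
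\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Parabolic $\U(p,q)$-Higgs bundles without wall-crossing]
{Connectedness of moduli spaces of parabolic $\U(p,q)$-Higgs bundles without wall-crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using a Chern class argument of Mukai and a vanishing lemma on the Jacobian, we give a short algebraic proof of a theorem of Garc\'{\i}a-Prada, Logares and Mu\~noz: in positive genus, for full flags and generic weights, the moduli space of parabolic $\U(p,q)$-Higgs bundles is non-empty and connected when the Toledo invariant satisfies an explicit bound, and is empty otherwise. We also correct the formula originally given for the bound.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact Riemann surface of genus $g$ with $s$ marked points. By the work of Mehta--Seshadri \cite{ms} and Simpson \cite{si}, representations of the fundamental group of the punctured surface can be studied through parabolic bundles and parabolic Higgs bundles on $X$. For the group $\U(p,q)$ the bundle is a sum $V\oplus W$, the Higgs field exchanges the summands, and the difference of their slopes is measured by the Toledo invariant $\tau$.

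The main theorem of Garc\'{\i}a-Prada, Logares and Mu\~noz \cite[Theorem 6.13]{glm} concerns the moduli space of these objects for $g,s\ge1$, full flags and generic weights. It says that this space is non-empty and connected if $|\tau|\le\tau_L$, and empty otherwise. In this paper we give a short proof under the same hypotheses (see Theorem \ref{thm:main}). The bound is
$$
\tau_L=\min\{p,q\}(2g-2+s)-\epsilon,
$$
where $\epsilon$ is the least cost of a matching between the weights of $V$ and those of $W$ (Definition \ref{def:tauL}). In \cite{glm} the term $\epsilon$ carries a factor $|p-q|/(p+q)$. With that factor the non-emptiness assertion is false. In Section \ref{sec:bound} we give counterexamples and check that our $\tau_L$ is the threshold to which the construction in \cite{glm} leads.

The original proof follows the strategy of Bradlow, Garc\'{\i}a-Prada and Gothen \cite{bgg,bgg2} for closed surfaces. Hitchin's Morse function \cite{h} reduces the problem to a moduli space of triples. One then varies the stability parameter of the triples, estimates the flip loci by means of the vortex equations, classifies the flips of codimension zero, and describes the moduli spaces for extreme values of the parameter, separately for $p=q$ and $p\neq q$. The later treatment of non-parabolic chains in \cite{bggh} also proceeds by wall-crossing.

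We keep the reduction to triples, but we never vary the stability condition and we use no gauge theory. Connectedness of the space of triples comes from one Chern number, which detects whether a given triple lies on a given component. This idea is due to Mukai \cite{mu}, for sheaves on K3 surfaces, and we follow the form given to it by Kaledin, Lehn and Sorger \cite[Theorem 4.1]{kls}; see also Beauville \cite{be} for bundles on curves. It applies here because $V$ and $W$ have no weight in common, which kills all obstruction groups.

For non-emptiness we write down a sum of line bundles and show that a general deformation of it is semistable. Testing the subobjects of a general object against its first-order deformations is a familiar method \cite{dl,sc}. Both this step and the reduction to triples rest on Lemma \ref{lem:jac}, a consequence of the classical formula for the class of the theta divisor of a bundle (cf.\ \cite{ra}). This lemma takes the place of the Euler characteristic estimates of \cite{bgg2,ags} and \cite[Proposition 6.7 and Section 10]{glm}. Apart from standard algebraic geometry, we rely only on the basic properties of the moduli space of parabolic Higgs bundles recalled in Theorem \ref{thm:yok}. No result of \cite{glm} is used.

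Two recent papers treat neighbouring existence questions. Fr\"uh and Pe\'on-Nieto \cite{fp} construct stable non-parabolic $\U(p,q)$-Higgs bundles from spectral data and generic extensions. Kim, Pansu and Wan \cite{kpw} determine the possible signatures of flat $\U(p,q)$-bundles when the boundary holonomy is not prescribed.

\section{Parabolic Higgs bundles}

Let $X$ be a compact connected Riemann surface of genus $g\geq1$, with canonical bundle $K$. Let $D=x_1+\dots+x_s$ be a reduced divisor with $s\ge1$, and put $\ell=\deg K(D)=2g-2+s$.

A \emph{parabolic bundle} is a vector bundle $E$ with a decreasing flag in each fibre $E_x$, $x\in D$, whose steps carry increasing weights in $[0,1)$. Its parabolic degree $\pdeg E$ is $\deg E$ plus the sum of all the weights, with multiplicities, and its slope is $\pmu(E)=\pdeg E/\rk E$. In a local frame adapted to the flag at $x$, each basis vector has a weight. A homomorphism is \emph{parabolic} (resp.\ \emph{strongly parabolic}) if its matrix entries from weight $u$ to weight $v$ vanish at $x$ whenever $u>v$ (resp.\ $u\ge v$). These maps form locally free sheaves $\PH(E,F)$ and $\SPH(E,F)$, and the trace gives
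\begin{equation}\label{eq:dual}
\PH(E,F)^\vee\cong\SPH(F,E)\otimes\cO(D).
\end{equation}
Subbundles and quotients inherit parabolic structures, and the resulting exact sequences split locally. Hence $\PH$ and $\SPH$ are exact in both variables.

A \emph{parabolic Higgs bundle} is a parabolic bundle $E$ with a strongly parabolic map $\Phi:E\to E\otimes K(D)$. A \emph{parabolic $\U(p,q)$-Higgs bundle} has in addition a decomposition $E=V\oplus W$ into parabolic bundles of ranks $p$ and $q$, such that the only components of $\Phi$ are
$$
\beta:W\to V\otimes K(D),\qquad \gamma:V\to W\otimes K(D).
$$
When the ranks are unspecified we simply speak of an \emph{object}. Morphisms of objects are parabolic, commute with the Higgs fields and respect the decompositions. Subobjects are $\Phi$-invariant subbundles $V'\oplus W'$.

In both settings (semi)stability is defined by the slope and has the usual formal properties. Harder--Narasimhan and Jordan--H\"older filtrations exist. A semistable object has no non-zero morphism to a semistable object of smaller slope. A non-zero morphism between stable objects of equal slope is an isomorphism, and the endomorphisms of a stable object are scalars.

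Fix ranks $p,q\ge1$, degrees $a=\deg V$ and $b=\deg W$, and for each $x\in D$ weights $\alpha_1(x)<\dots<\alpha_p(x)$ for $V$ and $\alpha'_1(x)<\dots<\alpha'_q(x)$ for $W$. Write $\mu=\pmu(V\oplus W)$. Our hypothesis is that of \cite[Assumption 2.1]{glm}.

\begin{assumption}\label{ass}
At each $x\in D$ the $p+q$ weights are distinct. They are \emph{generic}: every semistable parabolic Higgs bundle of rank $p+q$ and degree $a+b$ with these weights is stable.
\end{assumption}

Let $\cM$ be the moduli space of these parabolic Higgs bundles. Let $\cU=\cU(p,q,a,b;\alpha,\alpha')$ be the moduli space of semistable parabolic $\U(p,q)$-Higgs bundles with the given invariants, and let $\cN\subset\cU$ be the locus where $\gamma=0$.

\begin{thm}[Yokogawa \cite{y1,y2}; see also \cite{ggm}]\label{thm:yok}
The space $\cM$ is smooth and quasi-projective, and carries universal families \'etale locally. Its tangent space at $(E,\Phi)$ is $\HH^1$ of the complex
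\begin{equation}\label{eq:defM}
\PH(E,E)\xrightarrow{\ [\Phi,\,\cdot\,]\ }\SPH(E,E)\otimes K(D).
\end{equation}
The Hitchin map, which sends $(E,\Phi)$ to the coefficients of the characteristic polynomial of $\Phi$, is proper.
\end{thm}

The group $\CC^*$ acts on $\cM$ by $t\cdot(E,\Phi)=(E,t\Phi)$.

\begin{prop}\label{prop:fixed}
The spaces $\cU$ and $\cN$ are unions of components of the fixed loci in $\cM$ of $\{\pm1\}$ and of $\CC^*$, respectively. They are smooth and carry universal families. Moreover $\cN$ is projective, and every $\CC^*$-orbit in $\cU$ has a limit in $\cU$ as $t\to0$.
\end{prop}

\begin{proof}
Trivialize the graded line of $E_{x_1}$ of weight $\alpha_1(x_1)$. A stable Higgs bundle with this extra datum has no automorphisms. So the local universal families glue, and the action of $\CC^*$ lifts to the resulting family. Over the fixed locus of $G=\{\pm1\}$ or $\CC^*$ we obtain an action of $G$ on the universal bundle by parabolic automorphisms $g_t$. They are characterized by
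$$
g_t\Phi g_t^{-1}=t\Phi,\qquad g_t=1\ \text{on the chosen line}.
$$
The ranks, degrees and weights of the eigenbundles are locally constant.

The Harder--Narasimhan filtration of a Higgs bundle $(V\oplus W,\Phi)$ is preserved by $1_V\oplus(-1_W)$, by uniqueness. Hence a point of $\cU$ is semistable, and so stable, as a Higgs bundle. Thus $\cU$ is the part of the fixed locus of $-1$ where the eigenbundles $V$ and $W$ of $g_{-1}$ have the prescribed invariants. Likewise $\cN$ is the part of $\cU^{\CC^*}$ where $g_t=1_V\oplus t^{-1}1_W$. Fixed loci of reductive groups on smooth varieties are smooth and closed. The last assertions hold because the Hitchin map is proper and $\CC^*$ contracts its target to the origin.
\end{proof}

\section{Deformation theory}

From now on the two summands of an object take their weights from $\alpha$ and $\alpha'$, respectively. A parabolic map between summands of opposite kinds is then automatically strongly parabolic.

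For objects $E$ and $F$, a superscript $+$ or $-$ will denote the maps which respect or exchange the summands. Consider the complex, in degrees $0$ and $1$,
$$
C^\bullet(E,F):\ \PH^+(E,F)\longrightarrow\SPH^-(E,F)\otimes K(D),\qquad f\mapsto\Phi_Ff-f\Phi_E .
$$
Its $\HH^0$ is the space $\Hom(E,F)$ of morphisms, and a short exact sequence in either variable gives a long exact sequence in hypercohomology.

At a point of $\cM$ fixed by $t$, the action of $t$ on the tangent space is induced by the maps
\begin{equation}\label{eq:action}
f\mapsto g_t^{-1}fg_t,\qquad \dot\Phi\mapsto t\,g_t^{-1}\dot\Phi g_t
\end{equation}
on the two terms of \eqref{eq:defM}. Taking invariants for $t=-1$, we find that the tangent space of $\cU$ at $E$ is $\HH^1(C^\bullet(E,E))$.

The first of our two lemmas depends on the presence of a marked point, and the second on the genus being positive.

\begin{lem}\label{lem:H2}
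If $E$ and $F$ are semistable objects of the same slope, then $\HH^2(C^\bullet(E,F))=0$.
\end{lem}

\begin{proof}
Using Jordan--H\"older filtrations we may assume that $E$ and $F$ are stable. By Serre duality and \eqref{eq:dual}, the dual of $\HH^2$ is the space of $h\in H^0(\PH^-(F,E))$ with $h\Phi_F=\Phi_Eh$. Such an $h$ is a morphism from $F$ to the stable object obtained by exchanging the summands of $E$. If non-zero, it is an isomorphism. This is impossible, because $\alpha(x_1)$ and $\alpha'(x_1)$ are disjoint.
\end{proof}

\begin{lem}\label{lem:jac}
Let $C^\bullet=(C^0\xrightarrow{\delta}C^1)$ be a complex of vector bundles on $X$. Suppose that $\HH^1(C^\bullet)=0$ and that
$$
\HH^0(C^\bullet\otimes L)=\HH^2(C^\bullet\otimes L)=0\qquad\text{for all }L\in\Pic^0(X).
$$
Then $\delta$ is an isomorphism.
\end{lem}

\begin{proof}
The Euler characteristic of $C^\bullet\otimes L$ does not depend on $L$, so $\HH^1(C^\bullet\otimes L)=0$ for all $L$ as well. Let $G$ be the kernel or the cokernel of $\delta$. On a curve the spectral sequence from the cohomology of these sheaves to the hypercohomology degenerates. Hence $H^0(G\otimes L)=H^1(G\otimes L)=0$ for all $L$.

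It follows that $R\pi_*(G\otimes\mathcal P)=0$, where $\mathcal P$ is a normalized Poincar\'e bundle on $X\times\Pic^0(X)$ and $\pi$ is the second projection. By Grothendieck--Riemann--Roch, this direct image has first Chern class $-\rk(G)\,\theta$, where $\theta$ is the class of the theta divisor (see \cite[Chapter VIII, \S2]{acgh}). Since $g\ge1$ we have $\theta\ne0$. So $G$ is a torsion sheaf without sections, that is, $G=0$.
\end{proof}

\section{Parabolic Toledo invariant}

The \emph{parabolic Toledo invariant} is
\begin{equation}\label{eq:tau}
\tau=\frac{2pq}{p+q}\bigl(\pmu(V)-\pmu(W)\bigr)=2(q\mu-\pdeg W).
\end{equation}
We write $\fr{u}=u-\lfloor u\rfloor$ for the fractional part of a real number $u$.

\begin{defn}\label{def:tauL}
Suppose that $\tau\le0$. For $0\le r\le\min\{p,q\}$ let
$$
\epsilon_r=\sum_{x\in D}\ \min\ \sum_{k=1}^r\fr{\alpha_{i_k}(x)-\alpha'_{j_k}(x)},
$$
where each minimum is over all choices of distinct indices $i_1,\dots,i_r$ and distinct indices $j_1,\dots,j_r$. If $\tau>0$, use the same formula with $\alpha$ and $\alpha'$ exchanged. In both cases put
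$$
\epsilon=\epsilon_{\min\{p,q\}}>0,\qquad \tau_L=\min\{p,q\}\,\ell-\epsilon .
$$
\end{defn}

Exchanging $V$ and $W$ changes the sign of $\tau$. \emph{We therefore assume in all proofs that $\tau\le0$}, that is, $\pmu(V)\le\mu\le\pmu(W)$.

The next proof is the usual kernel and image argument \cite{bgg}, with the weights of the image taken into account, as suggested in \cite[Remark 4.3]{glm}.

\begin{prop}\label{prop:MW}
If $\cU$ is non-empty, then $|\tau|\le\tau_L$.
\end{prop}

\begin{proof}
Take a point of $\cU$. Let $N\subset W$ be the kernel of $\beta$, let $I\subset V$ be the subbundle such that $I\otimes K(D)$ is the saturation of its image, and let $r=\rk I$. The determinant of the induced map $W/N\to I\otimes K(D)$ is a non-zero section of a line bundle of degree $\deg I-\deg(W/N)+r\ell$. At $x\in D$, a matrix entry from weight $u$ to weight $v$ vanishes to order at least $\fr{v-u}-(v-u)$. Expanding the determinant and adding its orders of vanishing along $D$, we obtain
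$$
\pdeg W-\pdeg N-\pdeg I\le r\ell-\epsilon_r .
$$
Since $N$ and $I\oplus W$ are subobjects, semistability gives
$$
\pdeg N\le(q-r)\mu,\qquad \pdeg I+\pdeg W\le(q+r)\mu .
$$
By \eqref{eq:tau}, the sum of the three inequalities is $|\tau|\le r\ell-\epsilon_r$. Adding one pair to a matching costs less than $1$ at each point, so $\epsilon_{r+1}-\epsilon_r<s\le\ell$. Hence $r\ell-\epsilon_r$ increases with $r$, and is at most $\tau_L$.
\end{proof}

\section{The $\CC^*$-action on the moduli space}

We use the algebraic form of Hitchin's Morse theory. Let $\CC^*$ act on a smooth connected quasi-projective variety in which every orbit has a limit as $t\to0$. By Bia\l ynicki-Birula \cite[\S4]{bb}, the points whose limit lies in a given component of the fixed locus form a locally closed subvariety. Its codimension is the number of negative tangent weights along that component. One of these finitely many subvarieties is dense, so \emph{there is a fixed point with no negative tangent weight}.

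\begin{prop}\label{prop:reduce}
If $\tau\le0$, then every connected component of $\cU$ meets $\cN$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:fixed}, the component contains a fixed point $E$ with no negative tangent weight. The Higgs field raises the weight of $g_t$ by one, and $(E,\Phi)$ is indecomposable. So the eigenbundles can be numbered in such a way that
$$
E=E_0\oplus\dots\oplus E_m,\qquad \Phi(E_i)\subset E_{i+1}\otimes K(D),
$$
with all $E_i\ne0$ and $\Phi|_{E_i}\ne0$ for $i<m$. They lie alternately in $V$ and $W$, and $m\geq1$. Accordingly $C^\bullet(E,E)$ is the direct sum, over even $k$, of the complexes
$$
C_k^\bullet:\ \bigoplus_i\PH(E_i,E_{i+k})\longrightarrow\bigoplus_i\SPH(E_i,E_{i+k+1})\otimes K(D).
$$
By \eqref{eq:action} the weight on $\HH^1(C^\bullet_k)$ is $-k$, so $\HH^1(C_2^\bullet)=0$.

For $L\in\Pic^0(X)$, the complex $C_2^\bullet\otimes L$ is a direct summand of $C^\bullet(E,E\otimes L)$. Its $\HH^2$ vanishes by Lemma \ref{lem:H2}. An element of its $\HH^0$ is a morphism $E\to E\otimes L$ which kills $E_m$, and is therefore zero by stability. By Lemma \ref{lem:jac}, no non-zero local endomorphism of $E$ of degree $2$ commutes with $\Phi$.

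Trivialize $K(D)$ on a small open subset of $X\setminus D$. There $\Phi^2$ has degree $2$ and commutes with $\Phi$, so $\Phi^2=0$. Suppose that $m\ge2$. Choose a local map $h:E_1\to E_2$ with $h\Phi|_{E_0}\neq0$, and extend it by zero on the other summands. Then $h\Phi+\Phi h$ is non-zero, has degree $2$ and commutes with $\Phi$, which is a contradiction.

Hence $m=1$. The subobject $E_1$ has slope less than $\mu$, so it is not $W$. Thus $E_1=V$ and $\gamma=0$.
\end{proof}

We can now state the main theorem, and reduce it to the two results on $\cN$ proved in the next two sections.

\begin{thm}\label{thm:main}
Let $g\ge1$ and $s\geq1$, and let the weights satisfy Assumption \ref{ass}. The moduli space $\cU(p,q,a,b;\alpha,\alpha')$ is non-empty and connected if $|\tau|\le\tau_L$, and is empty if $|\tau|>\tau_L$.
\end{thm}

\begin{proof}
The second assertion is Proposition \ref{prop:MW}. If $-\tau_L\le\tau\le0$, then $\cN$ is non-empty by Theorem \ref{thm:exist} and connected by Theorem \ref{thm:conn}. By Proposition \ref{prop:reduce} the same is true of $\cU$.
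\end{proof}

\section{Connectedness of the moduli space of triples}

A \emph{triple} $T=(V,W,\beta)$ is an object with $\gamma=0$. For two triples $T$ and $T'=(V',W',\beta')$, the complex $C^\bullet(T,T')$ has the direct summand
\begin{align*}
C_0^\bullet(T,T'):\ \PH(V,V')\oplus\PH(W,W')&\longrightarrow\PH(W,V')\otimes K(D),\\
(f_V,f_W)&\longmapsto\beta'f_W-f_V\beta .
\end{align*}
We denote its hypercohomology groups by $\Ext^i(T,T')$. Then $\Ext^0=\Hom$, and Lemma \ref{lem:H2} applies to $\Ext^2$. The group $\Ext^1(T,T)$ classifies the first-order deformations of the triple $T$. For $T\in\cN$ it is the weight zero part of the tangent space of $\cU$, that is, the tangent space of $\cN$.

We need the following case of the Thom--Porteous formula \cite[Theorem 14.4]{fu}. Let $Y$ be a smooth connected projective variety of dimension $d$, and let $\psi:P^0\to P^1$ be a map of vector bundles on $Y$ with $\rk P^1-\rk P^0=d-1$. If $\psi_y$ fails to be injective at only finitely many points $y$, then $\int_Yc_d(P^1-P^0)$ counts these points with positive multiplicities.

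\begin{thm}\label{thm:conn}
The space $\cN$ has at most one connected component.
\end{thm}

\begin{proof}
Let $Y$ be a component, of dimension $d$. By Proposition \ref{prop:fixed} it is smooth and projective, and there is a universal triple $\cT$ on $X\times Y$, with summands $\cV$ and $\cW$. For any $T=(V,W,\beta)\in\cN$ put
$$
P_T=R\pi_*\,C_0^\bullet(T,\cT),\qquad \pi:X\times Y\to Y.
$$

The Chern character of $P_T$ in $H^*(Y,\mathbb Q)$ does not depend on $T$. Indeed, the quotient of $V^\vee\otimes\cV$ by $\PH(V,\cV)$ has a filtration with one factor for each $x$, $i$, $j$ such that $\alpha_i(x)>\alpha_j(x)$. That factor is isomorphic to the $j$th graded line bundle of $\cV|_{\{x\}\times Y}$. So the Chern character of $\PH(V,\cV)$ depends on $V$ only through its rank, degree and weights. The same holds for the other two sheaves in the complex, and Grothendieck--Riemann--Roch gives the claim.

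By Lemma \ref{lem:H2}, $\Ext^2(T,\cT_y)=0$ for all $y\in Y$. By cohomology and base change, $P_T$ is therefore represented by a map of vector bundles $\psi:P^0\to P^1$ such that $\psi_y$ has kernel $\Hom(T,\cT_y)$ and cokernel $\Ext^1(T,\cT_y)$. The number $\rk P^1-\rk P^0$ is independent of $T$, and taking $T=\cT_y$ shows that it equals $d-1$. By stability, $\psi_y$ fails to be injective exactly when $\cT_y\cong T$. Hence
$$
\int_Yc_d(-P_T)>0\quad\text{if }T\in Y,\qquad\qquad \int_Yc_d(-P_T)=0\quad\text{if }T\notin Y.
$$
As the integral does not depend on $T$, we conclude that $Y=\cN$.
\end{proof}

\section{Non-emptiness of the moduli space of triples}

Throughout this section $-\tau_L\le\tau\le0$. Parabolic duality changes the sign of the parabolic degree and replaces each weight $u$ by $\fr{-u}$. So the operation $(V,W,\beta)\mapsto(W^*,V^*,\beta^t)$ exchanges $p$ and $q$, while preserving semistability, $\tau$ and $\tau_L$. We may thus assume that $q\le p$.

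Call a triple $T$ \emph{injective} if $\beta$ is injective as a map of sheaves. In that case the differential of $C_0^\bullet(T,T')$ is generically surjective. Its cokernel is a torsion sheaf and has no $H^1$, so
\begin{equation}\label{eq:inj}
\Ext^2(T,T')=0\qquad\text{for $T$ injective and any }T'.
\end{equation}
As before, $I\subset V$ denotes the subbundle generated by the image of $\beta$.

\begin{lem}\label{lem:start}
There is an injective triple with the given invariants such that $\pmu(I\oplus W)\le\mu$.
\end{lem}

\begin{proof}
Let $W=W_1\oplus\dots\oplus W_q$ be a sum of line bundles of total degree $b$, where $W_k$ has weight $\alpha_k'(x)$ at $x$. At each $x$ choose a matching attaining the minimum in the definition of $\epsilon$, and let $v_k(x)$ be the weight of $V$ matched with $\alpha'_k(x)$. Let $D_k$ be the sum of the points $x\in D$ with $v_k(x)<\alpha'_k(x)$, and give the line bundle
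$$
M_k=W_k(D_k)\otimes K(D)^{-1}
$$
the weights $v_k(x)$. The inclusions $W_k\to W_k(D_k)$ define an injective parabolic map $W\to M\otimes K(D)$, where $M=\bigoplus M_k$. We have $\pdeg M=\pdeg W-q\ell+\epsilon$, and so by \eqref{eq:tau}
\begin{equation}\label{eq:M}
\pdeg(M\oplus W)=2q\mu+|\tau|-\tau_L\le2q\mu .
\end{equation}

If $p>q$, let $V$ be the sum of $M$ and $p-q$ line bundles which carry the remaining weights and bring the degree to $a$. Then $I=M$, and \eqref{eq:M} is the required inequality. If $p=q$, then $M$ carries all the weights $\alpha$, and \eqref{eq:M} says that the integer $n=a-\deg M$ is non-negative. Take $V=M_1(ny)\oplus M_2\oplus\dots\oplus M_q$, for a point $y\notin D$. Then $I\oplus W=V\oplus W$ has slope $\mu$.
\end{proof}

Next we deform this triple into general position.

\begin{lem}\label{lem:general}
There is an injective triple $T$ with the given invariants such that
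\begin{itemize}
\item[{\rm(i)}] $\pmu(I\oplus W)\le\mu$;
\item[{\rm(ii)}] for every subtriple $A\subset T$, the natural map $\Ext^1(T,T)\to\Ext^1(A,T/A)$ is zero.
\end{itemize}
\end{lem}

\begin{proof}
Let $T_0$ be the triple of Lemma \ref{lem:start}. Since its deformations are unobstructed by \eqref{eq:inj}, it belongs to a family of injective triples over a smooth variety $S$ whose Kodaira--Spencer map is everywhere surjective. We recall the construction. Flag bundles over Quot schemes give such a family for the pair of parabolic bundles $(V,W)$, over a smooth variety $R$. After shrinking $R$, the cohomology of $\PH(W_\rho,V_\rho)\otimes K(D)$ is computed, compatibly with base change, by a matrix $\delta_\rho$ of regular functions of $\rho\in R$. The scheme $\{(\rho,v):\delta_\rho v=0\}$ parametrizes the triples $T=(V_\rho,W_\rho,\beta)$ and induces all their first-order deformations. The derivative of $(\rho,v)\mapsto\delta_\rho v$ at $T$ has cokernel $\Ext^2(T,T)$. So the open subset $S$ of injective triples is smooth.

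Condition (i) holds near $T_0$, by semicontinuity of $\pdeg I$. To see this, for $u\in[0,1)$ let $V^u\subset V$ be the sheaf of sections whose value at each $x\in D$ lies in the part of the flag with weights greater than $u$. There are finitely many such sheaves, and
$$
\pdeg I=qs+\int_0^1\deg(I\cap V^u)\,du .
$$
Up to a constant, $\deg(I\cap V^u)$ is the length of the torsion in the cokernel of the injection $W\otimes K(2D)^{-1}\to V^u$ given by $\beta$. These cokernels form a flat family over $S$, so the length is upper semicontinuous. We shrink $S$ so that (i) holds everywhere.

By the existence of relative Quot schemes, the subtriples of the members of the family are parametrized by countably many schemes of finite type over $S$. Stratify these into smooth varieties on which the subtriple has constant ranks, degrees and weights. By Sard's theorem, some point of $S$ is a regular value of the projections from all the strata. Let $T$ be the corresponding triple, and let $A\subset T$ be a subtriple. Then $A$ extends along every first-order deformation of $T$. Such a deformation is therefore represented by a cocycle which preserves $A$, and its image in $\Ext^1(A,T/A)$ is zero.
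\end{proof}

\begin{thm}\label{thm:exist}
If $-\tau_L\le\tau\le0$, then $\cN$ is non-empty.
\end{thm}

\begin{proof}
We show that the triple $T$ of Lemma \ref{lem:general} is semistable. If it is not, let
$$
0\to A\to T\to B\to0
$$
be the last step of its Harder--Narasimhan filtration. Then $A$ and $B$ are non-zero, $B$ is semistable, and all the Harder--Narasimhan factors of $A$ have larger slope than $B$. In particular $\pmu(A)>\mu$.

We have $\Ext^2(T,A)=0$ by \eqref{eq:inj}, and $\Ext^2(B,B)=0$ by Lemma \ref{lem:H2}. So both maps
$$
\Ext^1(T,T)\to\Ext^1(T,B)\to\Ext^1(A,B)
$$
are surjective, and (ii) gives $\Ext^1(A,B)=0$. For $L\in\Pic^0(X)$ we have $\Hom(A,B\otimes L)=0$ by comparison of slopes, and $\Ext^2(A,B\otimes L)=0$ because $A$ is injective. By Lemma \ref{lem:jac}, the two terms of $C_0^\bullet(A,B)$ have the same rank. If $(p_A,q_A)$ and $(p_B,q_B)$ are the ranks of $A$ and $B$, this reads
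$$
(p_A-q_A)\,p_B+q_A\,q_B=0 .
$$
Since $A$ is injective we have $p_A\ge q_A$, so both summands vanish.

If $q_A=0$, then $p_A>0$ and $p_B=0$. So $A=V$, whose slope is at most $\mu$ because $\tau\le0$. If $q_A>0$, then $q_B=0$, hence $p_B>0$ and $p_A=q_A=q$. So $A=I\oplus W$, whose slope is at most $\mu$ by (i). Both cases contradict $\pmu(A)>\mu$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{rmk}
Neither this section nor Proposition \ref{prop:MW} uses genericity. Thus, whenever the $p+q$ weights at each point are distinct, semistable parabolic $\U(p,q)$-Higgs bundles exist if and only if $|\tau|\le\tau_L$.
\end{rmk}

\section{The value of the bound}\label{sec:bound}

The bound printed in \cite[Theorem 6.12]{glm} is
\begin{equation}\label{eq:printed}
\min\{p,q\}\,\ell-\frac{|p-q|}{p+q}\,\epsilon ,
\end{equation}
which is larger than our $\tau_L$. The following examples, both with $g=1$, show directly that it does not guarantee non-emptiness.

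\begin{example}
Let $p=q=1$, $s=2$ and $(a,b)=(0,3)$, with $\alpha=3/4$ and $\alpha'=0$ at both points. Then $\mu=9/4$. The weights are generic, since a line subbundle has parabolic degree $0$, $1/2$ or $3/4$ modulo $\ZZ$. Here $|\tau|=3/2$, while \eqref{eq:printed} equals $2$. But $\beta$ is a section of a line bundle of degree $-1$. So $\beta=0$, the subobject $W$ destabilizes, and $\cU$ is empty.
\end{example}

\begin{example}
Let $(p,q)=(2,1)$, $s=1$ and $(a,b)=(0,1)$, with $\alpha=(3/5,7/10)$ and $\alpha'=0$. Then $\mu=23/30$. The weights are generic, since neither $\mu$ nor $2\mu$ lies in $\frac1{10}\ZZ$. Here $|\tau|=7/15$ and $\epsilon=3/5$, so \eqref{eq:printed} equals $4/5$. If $\beta=0$, then $W$ destabilizes. Otherwise $\deg I\ge0$, and $\pmu(I\oplus W)\ge4/5>\mu$. Again $\cU$ is empty.
\end{example}

Let us locate the discrepancy, taking $\tau<0$ and $q\le p$. For $q<p$, the threshold in \cite{glm} is defined by requiring a subtriple of ranks $(q,q)$, with the invariants listed in \cite[Proposition 11.7]{glm}, to have the same slope as the whole triple. Those invariants are obtained by matching each of $\alpha'_1,\dots,\alpha'_q$ in turn with the first unused weight of $V$ which follows it on the circle $\RR/\ZZ$.

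This matching has least cost. Indeed, let $\alpha_i$ be the first weight following $\alpha_1'$. For any $j$ and $k$ we have
$$
\fr{\alpha_j-\alpha'_1}=\fr{\alpha_j-\alpha_i}+\fr{\alpha_i-\alpha_1'},\qquad
\fr{\alpha_j-\alpha'_k}\le\fr{\alpha_j-\alpha_i}+\fr{\alpha_i-\alpha'_k}.
$$
So if a matching pairs $\alpha'_1$ with $\alpha_j$, exchanging the roles of $\alpha_i$ and $\alpha_j$ does not increase its cost, and we conclude by induction.

The subtriple in question therefore has the invariants of $M\oplus W$ in Lemma \ref{lem:start}. By \eqref{eq:M}, its slope is $\mu$ exactly when $|\tau|=\tau_L$. The expression \eqref{eq:printed} arises because a factor $(r_1+r_2)/(r_1-r_2)$ is missing from the last term of the formula for $\sigma_L$ which precedes \cite[Theorem 11.8]{glm}.

For $p=q$, the degree condition in \cite[Corollary 12.12]{glm} is equivalent to $|\tau|\le\tau_L$. It is dropped as redundant in \cite[Remark 12.13]{glm}, but the first example shows that it is needed. The count of components of the space of representations in \cite[Section 13]{glm} should likewise be read with the bound of Definition \ref{def:tauL}, which depends on the sign of $\tau$.

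\begin{thebibliography}{99}

\bibitem{ags} L. \'Alvarez-C\'onsul, O. Garc\'{\i}a-Prada and A. H. W. Schmitt, \emph{On the geometry of moduli spaces of holomorphic chains over compact Riemann surfaces}, Int. Math. Res. Pap. (2006); arXiv:math/0512498.

\bibitem{acgh} E. Arbarello, M. Cornalba, P. A. Griffiths and J. Harris, \emph{Geometry of algebraic curves, Vol.~I}, Springer, 1985.

\bibitem{be} A. Beauville, \emph{Sur la cohomologie de certains espaces de modules de fibr\'es vectoriels}, Geometry and analysis (Bombay, 1992), Tata Inst. Fund. Res., 1995, 37--40.

\bibitem{bb} A. Bia\l ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. \textbf{98} (1973), 480--497.

\bibitem{bgg} S. B. Bradlow, O. Garc\'{\i}a-Prada and P. B. Gothen, \emph{Surface group representations and $\U(p,q)$-Higgs bundles}, J. Differential Geom. \textbf{64} (2003), 111--170.

\bibitem{bgg2} S. B. Bradlow, O. Garc\'{\i}a-Prada and P. B. Gothen, \emph{Moduli spaces of holomorphic triples over compact Riemann surfaces}, Math. Ann. \textbf{328} (2004), 299--351.

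\bibitem{bggh} S. B. Bradlow, O. Garc\'{\i}a-Prada, P. B. Gothen and J. Heinloth, \emph{Irreducibility of moduli of semistable chains and applications to $\U(p,q)$-Higgs bundles}, arXiv:1703.06168.

\bibitem{dl} J.-M. Dr\'ezet and J. Le Potier, \emph{Fibr\'es stables et fibr\'es exceptionnels sur $\mathbb P_2$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{18} (1985), 193--243.

\bibitem{fp} A. Fr\"uh and A. Pe\'on-Nieto, \emph{Spectral and cameral data for $\U(p,q)$-Higgs bundles via central gerbe extensions}, arXiv:2612.22022.

\bibitem{fu} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{ggm} O. Garc\'{\i}a-Prada, P. B. Gothen and V. Mu\~noz, \emph{Betti numbers of the moduli space of rank 3 parabolic Higgs bundles}, Mem. Amer. Math. Soc. \textbf{187} (2007), no.~879.

\bibitem{glm} O. Garc\'{\i}a-Prada, M. Logares and V. Mu\~noz, \emph{Moduli spaces of parabolic $\U(p,q)$-Higgs bundles}, Q. J. Math. \textbf{60} (2009), 183--233. Statements and formulas are quoted from arXiv:math/0603365, as revised in January 2008.

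\bibitem{h} N. J. Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. \textbf{55} (1987), 59--126.

\bibitem{kls} D. Kaledin, M. Lehn and Ch. Sorger, \emph{Singular symplectic moduli spaces}, Invent. Math. \textbf{164} (2006), 591--614.

\bibitem{kpw} I. Kim, P. Pansu and X. Wan, \emph{On possible values of the signature of flat unitary bundles over compact surfaces}, arXiv:2609.15549.

\bibitem{ms} V. B. Mehta and C. S. Seshadri, \emph{Moduli of vector bundles on curves with parabolic structures}, Math. Ann. \textbf{248} (1980), 205--239.

\bibitem{mu} S. Mukai, \emph{On the moduli space of bundles on K3 surfaces, I}, Vector bundles on algebraic varieties (Bombay, 1984), Oxford Univ. Press, 1987, 341--413.

\bibitem{ra} M. Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math. France \textbf{110} (1982), 103--125.

\bibitem{sc} A. Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. \textbf{65} (1992), 46--64.

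\bibitem{si} C. T. Simpson, \emph{Harmonic bundles on noncompact curves}, J. Amer. Math. Soc. \textbf{3} (1990), 713--770.

\bibitem{y1} K. Yokogawa, \emph{Compactification of moduli of parabolic sheaves and moduli of parabolic Higgs sheaves}, J. Math. Kyoto Univ. \textbf{33} (1993), 451--504.

\bibitem{y2} K. Yokogawa, \emph{Infinitesimal deformation of parabolic Higgs sheaves}, Internat. J. Math. \textbf{6} (1995), 125--148.

\end{thebibliography}

\end{document}
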